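\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Selfadjoint functors of small spectral radius]
{On selfadjoint functors of spectral radius less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
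\maketitle

\begin{abstract}
We extend the ADE classification from semisimple algebras to
arbitrary finite dimensional algebras over an algebraically closed
field of characteristic zero. An irreducible matrix of spectral radius
less than two describes the action of a selfadjoint functor on a
Grothendieck group if and only if it is an iterated inflation of a
matrix from an explicit list of seeds. Unless the seed is a tadpole,
the matrix has exactly one minimal categorification. As an application
we determine which real cyclotomic rings can be categorified
by a selfadjoint functor.
\end{abstract}

\section{Introduction}\label{s1}

Which modules over a given algebra can be categorified, and in how
many ways? Agerholm and Mazorchuk \cite{AM} studied this question for
algebras with one selfadjoint generator. Their Problem~1 asks for all
selfadjoint endofunctors $\F$ of $A\md$, with $A$ finite dimensional,
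which satisfy a polynomial relation $g(\F)\cong h(\F)$.
They solved it for $x^2=x$, $x^2=k$ and $x^k=x^m$. Questions of this
kind are now part of $2$-representation theory, see \cite{MM}.

The basic invariant of $\F$ is the matrix $M_\F$ of its action on the
Grothendieck group. If $A$ is semisimple, then $M_\F$ is symmetric,
and every graph occurs. There is, however, a short classification
below spectral radius two: the connected graphs are the ADE
diagrams and the tadpoles. This fact underlies the theory of subfactors
of small index \cite{GHJ} and the quantum McKay correspondence
\cite{EK,KO,EO}.

If $A$ is not semisimple, then $M_\F$ need not be symmetric.
Adjunction controls the top and the socle of the image of a simple
module, but says nothing directly about what lies between them.
Several families of examples are known. Truncated polynomial rings
give non-simply laced diagrams, as in \cite{GLS}. Zigzag algebras
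\cite{HK} of ADE diagrams appear for dihedral Soergel bimodules
\cite{KMMZ,MT}. In positive characteristic there are the higher
Verlinde categories \cite{BEO,STWZ,De}. This suggests the following:

\begin{problem}\label{prob1}
Classify selfadjoint functors of spectral radius less than two,
with no assumption on the algebra.
\end{problem}

We answer Problem~\ref{prob1} in characteristic zero.
Theorem~\ref{main} lists all irreducible matrices $M_\F$ which occur.
They are produced from certain \emph{seeds} by an operation which we
call \emph{inflation}. Besides ADE diagrams and tadpoles, the seeds
comprise two infinite families and two sporadic matrices.
The theorem also classifies the minimal functors themselves up to
equivalence, except when the seed is a tadpole. In that case
uniqueness fails, and we only determine the matrices.
We assume neither that $\F$ comes from a tensor category nor that
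it gives an action of a Temperley--Lieb category.

The paper is organized as follows. The main result and the
constructions are in Section~\ref{s2}. Inflation is modelled on
Steinberg's tensor product theorem for the categories of
\cite{BEO,STWZ}, but it applies to any selfadjoint functor.
In Section~\ref{s3} we show that the spectral radius has the form
$2\cos(\pi/N)$. For objects of finite tensor categories this is known,
see \cite{CE}, and the modules we use are versions of the continuants
of \cite{DKS,CE}. In Section~\ref{s4} we use tops and socles to
arrange the simple modules into paths. The remaining composition
factors are located in Section~\ref{s5}, using the center of $A$ and
Galois conjugation. In Section~\ref{s6} we undo an inflation, which
makes induction possible. Uniqueness is proved in Section~\ref{s7},
and Section~\ref{s8} contains an application to polynomial relations.

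\section{Seeds and inflations}\label{s2}

Let $\Bbbk$ be an algebraically closed field of characteristic zero.
All algebras and modules are finite dimensional and all functors are
$\Bbbk$-linear. A \emph{pair} $(A,\F)$ consists of a nonzero algebra
$A$ and a selfadjoint, hence exact, endofunctor $\F$ of $A\md$.
We fix a unit $\eta:\ID\to\F^2$ and a counit $\varepsilon:\F^2\to\ID$.
The matrix $M_\F$ has entries $[\F L_j:L_i]$, where the $L_i$ are the
simple modules. Two pairs are \emph{equivalent} if some equivalence
of module categories intertwines the functors up to isomorphism.

Subquotients of direct sums of modules $\F^kL$, with $L$ simple, form
the module category of a quotient of $A$, and $\F$ preserves this
category. We call the pair \emph{minimal} if this quotient is $A$.
Thus every pair restricts to a minimal pair with the same matrix.
Minimality removes, for instance, external tensor products with local
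algebras. It plays the role of simplicity in \cite{MM}.

We denote spectral radius by $\rho$, and regard the $1\times1$ zero
matrix as irreducible. For any pair, the irreducible diagonal blocks
of $M_\F$ come from pairs, by \cite[Section~9]{AM}. We therefore
concentrate on irreducible matrices. Define $t_n,u_n\in\mathbb{Z}[x]$ by
\[
t_n(2\cos\theta)=2\cos n\theta,\qquad
u_n(2\cos\theta)=\sin n\theta/\sin\theta .
\]

Let $M'$ be a square matrix indexed by a set $I$ and let $\ell\geq2$.
The \emph{inflation} $M=\Inf_\ell(M')$ acts on the basis $e_{i,j}$,
where $i\in I$ and $1\leq j\leq\ell$, as follows (with $e_{i,0}=0$):
\[
Me_{i,j}=e_{i,j-1}+e_{i,j+1}\quad(j<\ell),\qquad
Me_{i,\ell}=2e_{i,\ell-1}+\sum_{k\in I}M'_{ki}e_{k,1}.
\]
Solving for left eigenvectors shows that $x$ is an eigenvalue of $M$
if and only if $t_\ell(x)$ is an eigenvalue of $M'$. In particular, if
$\rho(M')=2\cos(\pi/N)$, then $\rho(M)=2\cos(\pi/\ell N)$.

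The \emph{seeds} are of two sorts. The first are the adjacency matrices of
\[
\mathsf{A}_n\ (n\geq 1),\quad \mathsf{D}_n\ (n\geq4),\quad
\mathsf{E}_6,\quad\mathsf{E}_7,\quad\mathsf{E}_8,\quad
\mathsf{T}_n\ (n\geq1),
\]
where the \emph{tadpole} $\mathsf{T}_n$ is $\mathsf{A}_n$ with a loop
at one end. An \emph{exceptional} seed is obtained from
$\Inf_\ell(\mathsf{A}_n)$ by attaching a path of $b$ new vertices to
$e_{1,\ell}$, where $1$ is an end of $\mathsf{A}_n$. The allowed
parameters are given in the following table, in which $\rho=2\cos(\pi/N)$:
\[
\begin{array}{c|cccc}
 &\mathsf{B}_m\ (m\geq3)&\mathsf{F}_4&\mathsf{Y}_m\ (m\geq2)&\mathsf{X}\\\hline
(\ell,n,b)&(2,1,m-2)&(3,1,1)&(2,m,1)&(2,2,2)\\
N&2m&12&4m+2&18
\end{array}
\]
The values of $N$ follow from formula \eqref{eqheart} below.
The diagrams $\mathsf{C}_\ell=\Inf_\ell(\mathsf{A}_1)$ and
$\mathsf{G}_2=\Inf_2(\mathsf{T}_1)$ are inflations.
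We identify matrices which differ by a renumbering of the basis.

The columns of $M=\Inf_\ell(M')$ with sum one are those of the
$e_{i,1}$. The number $\ell$ is the least $j\geq2$ for which
$t_j(M)e_{i,1}$ is nonnegative, and $M'$ is a restriction of
$t_\ell(M)$. By inspection, no seed is an inflation. Hence an iterated
inflation of a seed determines that seed. The main result of the
paper is the following:

\begin{theorem}\label{main}
Let $M$ be an irreducible matrix with nonnegative integral entries
and $\rho(M)<2$.
\begin{enumerate}[(i)]
\item\label{main.1} There is a pair $(A,\F)$ with $M_\F=M$ if and only if
\[
M=\Inf_{\ell_1}\Inf_{\ell_2}\cdots\Inf_{\ell_r}(M_0)
\]
for some $r\geq0$, some $\ell_1,\dots,\ell_r\geq2$ and some seed $M_0$.
\item\label{main.2} If $M_0$ is not a tadpole, then, up to
equivalence, there is exactly one minimal pair with matrix $M$.
\end{enumerate}
\end{theorem}

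We begin with existence.

\begin{proposition}\label{exist}
If $M'$ is the matrix of a pair, then so is $\Inf_\ell(M')$.
Every seed is the matrix of a pair.
\end{proposition}

\begin{proof}
Let $(A',\F')$ be a pair and write $\F'=V\otimes_{A'}{}_-$. Define the
\emph{zigzag algebra}
\[
\Lambda=A'\oplus V\oplus A'\omega,
\]
where $\omega$ is central, $\omega^2=0$, $\omega V=0$ and
$vw=\varepsilon(v\otimes w)\omega$ for $v,w\in V$.
It has the same simple modules as $A'$.
Let $\tr:\Lambda\to A'$ be the coefficient of $\omega$.
As $\varepsilon$ is a counit, $z\mapsto\tr({}_-\,z)$ is an isomorphism
$\Lambda\cong\Hom_{A'}(\Lambda,A')$, and $\Lambda$ is projective over $A'$.
So induction and restriction are biadjoint.
Grade $\Lambda$ by $\mathbb{Z}/2$, with $V$ as the odd part.

Set $m=\lfloor\ell/2\rfloor$ and $\M_0=A'\md$. For $1\leq j<\ell/2$
let $\M_j$ be the category of graded $\Lambda$-modules. If $\ell$ is
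even, set $\M_m=\Lambda\md$. Let $\F$ be the endofunctor of
$\bigoplus_j\M_j$ given by the sum of the following functors:
\begin{itemize}
\item induction and the even part of restriction between $\M_0$ and
$\M_1$ (ordinary induction and restriction if $\ell=2$);
\item identity functors, in both directions, between consecutive
copies of the graded category;
\item for even $\ell\geq4$, the functor $\M_{m-1}\to\M_m$ which
forgets the grading, and its biadjoint;
\item for odd $\ell$, the parity shift on $\M_m$.
\end{itemize}
Then $\F$ is selfadjoint. Label the simple module $L_i$ in $\M_j$ by
$e_{i,\ell-j}$ if it is even or ungraded, and by $e_{i,j}$ if it is odd.
Since $\Lambda\otimes_{A'}L_i$ has layers $L_i$, $\F'L_i$, $L_i$, we get
$M_\F=\Inf_\ell(M')$.

Symmetric seeds are realized over semisimple algebras. For an
exceptional seed, inflate the semisimple pair of type $\mathsf{A}_n$.
Then $e_{1,\ell}$ spans a block $\Bbbk\md$, and we attach $b$ further
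copies of $\Bbbk\md$ to it by identity functors.
\end{proof}

We call the pairs obtained in this way, starting from semisimple
ones, \emph{standard}.

\section{The spectral radius}\label{s3}

Until the end of Section~\ref{s7} we fix a pair $(A,\F)$ for which
$M=M_\F$ is irreducible and $\rho=\rho(M)<2$. By the Perron--Frobenius
theorem there is a function $d$ on modules which is additive on exact
sequences, positive on simple modules, takes values in
$\mathbb{Q}(\rho)$ and satisfies $d(\F X)=\rho\,d(X)$.

\begin{lemma}\label{jones}
There is $N\geq2$ such that $\rho=2\cos(\pi/N)$ and $u_N(M)=0$.
\end{lemma}

\begin{proof}
Write $[j]=u_j(\rho)$ and let $N$ be the least positive integer with
$[N]\leq0$. For a simple module $L$ set $X_{-1}=0$, $X_0=L$, $X_1=\F L$
and let $p_1$ be the identity of $\F L$. Given
$p_k:\F X_{k-1}\to X_k$, let $q_k:X_{k-1}\to\F X_k$ be the adjoint
morphism and let $p_{k+1}:\F X_k\to X_{k+1}$ be its cokernel. Set $q_0=0$.

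We claim that $q_k$ is injective for $k\leq N-2$. Otherwise, take the
least $k$ with $K_0:=\ker q_k\neq0$. Set $K_{-1}=0$ and
\[
K_{j+1}=q_{k-j-1}^{-1}(\F K_j)\subset X_{k-j-2},\qquad 0\leq j<k.
\]
We have $q_{k-j}(K_j)\subset\F K_{j-1}$, so
$p_{k-j}(\F K_j)\subset K_{j-1}$ by adjunction. As $q_{k-j-1}$ is a
kernel of $p_{k-j}$, this gives
$d(K_{j+1})\geq\rho\,d(K_j)-d(K_{j-1})$. By induction,
$[j+1]d(K_{j+1})\geq[j+2]d(K_j)$ for $0\leq j<k$. Hence
$d(K_k)\geq[k+1]d(K_0)>0$, which contradicts $K_k\subset X_{-1}=0$.

It follows that the class of $X_{N-1}$ is $u_N(M)[L]$, so
$d(X_{N-1})=[N]d(L)\leq0$. Thus $X_{N-1}=0$ and $[N]=0$. Since
$[j]>0$ for $0<j<N$, we have $\rho=2\cos(\pi/N)$.
\end{proof}

\section{Decomposition into paths}\label{s4}

We use the following classical fact, see \cite[Chapter~4]{Ka}.
Let $m$ be an irreducible nonnegative integral matrix with $m_{ij}=0$
if and only if $m_{ji}=0$. If $\sum_jm_{ji}d_j<2d_i$ for all $i$ and
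some positive numbers $d_i$, then either $2-m$ is a Cartan matrix of
finite type or $m$ is a tadpole. (The case with loops reduces to the
case without loops by taking the bipartite double.) In particular,
there is at most one \emph{multiple} edge, that is an edge with
$m_{ij}m_{ji}\geq2$.

\begin{lemma}\label{paths}
Let $I$ be a set of simple modules. For $i\in I$ let $W_i$ be a module
whose top and socle are direct sums of elements of $I$, and let $a_i$
be a positive integer. Assume that, for all $i,j\in I$,
\[
\dim\Hom(W_i,j)=\dim\Hom(i,W_j)\quad\text{and}\quad a_i\,d(W_i)<2d(i).
\]
Join $i$ and $j$ if $j$ occurs in the top or the socle of $W_i$, and in
that case set $m_{ji}=a_i[W_i:j]$. Then each connected component
$\Gamma$ is a Dynkin diagram or a tadpole, and is of one of two kinds:
\begin{enumerate}[(a)]
\item All $W_i$, $i\in\Gamma$, are semisimple and $[W_i:j]=[W_j:i]$
on $\Gamma$.
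\item $\Gamma$ is a path with a multiple edge and all $a_i=1$ on
$\Gamma$. Each $W_i$ is the direct sum of the neighbours of $i$, with
one exception: for one end $s$ of the multiple edge, the summand of
$W_s$ given by the other end is replaced by a nonsimple module having
that other end as its top and as its socle.
\end{enumerate}
\end{lemma}

\begin{proof}
Being joined is a symmetric relation, so the first claim follows from
the fact quoted above. If all $W_i$ are semisimple, we are in case (a).

Let $R$ be a nonsimple indecomposable summand of $W_i$ and let $j$
occur in the top of $R$. Assume that the edge $\{i,j\}$ is not multiple.
Then $j$ occurs only once in $W_i$, so it is not in the socle of $W_i$.
Hence $i$ occurs in the socle of $W_j$ but not in its top. Thus $j\ne i$,
and $W_j$ has a nonsimple indecomposable summand whose top contains a
vertex different from $i$. Repeating this, we obtain a walk without
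backtracking which starts with $\{i,j\}$, uses no loop and ends with a
multiple edge. The dual argument applies to any $j'$ in the socle of $R$.

If $j\neq j'$, the two walks end with different multiple edges, which
is impossible. So the top and the socle of $R$ involve only $j$. Then
$[R:j]\geq2$, the edge $\{i,j\}$ is multiple and $[W_j:i]=1$. Therefore
$\Hom(W_i,j)$ and $\Hom(j,W_i)$ are one dimensional. As there is only
one multiple edge, $R$ is the only nonsimple indecomposable summand of
a module $W_k$ with $k\in\Gamma$. Since $m_{ji}\leq 3$ and all other
edges are single, all $a_k$ equal one. This is case (b).
\end{proof}

Apply Lemma~\ref{paths} to the set of all simple modules, with
$W_L=\F L$ and $a_L=1$. A component of kind (a) spans an $M$-invariant
subspace, and then $M$ is a symmetric seed. So we assume from now on
that all components are of kind (b).

Let $S$ be the set of their exceptional vertices $s$. The path
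containing $s$ consists of a \emph{chain}
$L_{s,1},\dots,L_{s,\ell_s-1}$, then $L_{s,\ell_s}=s$, and then an
\emph{arm} with $a_s-1$ vertices. The nonsimple summand $R_s$ of $\F s$
has top and socle $L_{s,\ell_s-1}$. As the path is a Dynkin diagram,
\[
a_s=1,\quad\text{or}\quad \ell_s=2,\quad\text{or}\quad(\ell_s,a_s)=(3,2).
\]
We call the vertices of chains \emph{upper} and all other vertices
\emph{lower}. The only unknown part of $M$ is given by the composition
factors of the \emph{hearts} $H_s=\rad R_s/\soc R_s$.
Irreducibility of $M$ gives the following principle:
\begin{itemize}
\item[$(*)$] a nonempty set of paths which contains, together with the
path of $s$, all paths meeting $H_s$, is the set of all paths.
\end{itemize}
In particular, if some $H_s$ is zero, then $M$ is
$\Inf_\ell(\mathsf{A}_1)$, $\mathsf{B}_m$ or $\mathsf{F}_4$.

Let $f$ be a Galois conjugate of $d$, so that $f(\F X)=xf(X)$ for a
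conjugate $x$ of $\rho$. Writing $\ell=\ell_s$ and $a=a_s$, we find
$f(L_{s,j})=u_j(x)f(L_{s,1})$ and
\begin{equation}\label{eqheart}
f(H_s)=\Big(t_\ell(x)-\frac{u_\ell(x)u_{a-1}(x)}{u_a(x)}\Big)f(L_{s,1}).
\end{equation}

If $\ell_s=2$, we write $x_s$ for $L_{s,1}$. In this case $\eta_{x_s}$
is an inclusion of the socle of $R_s$ and $\varepsilon_{x_s}$ is a
projection onto its top. Both maps split after applying $\F$, so
\begin{equation}\label{eqsplit}
\F R_s\cong s\oplus s\oplus\F H_s .
\end{equation}

\begin{proposition}\label{arms}
Assume that all hearts are nonzero and that some path with $\ell_s=2$
has a nonempty arm. Then all hearts are semisimple and $M$ is
$\mathsf{Y}_m$ or $\mathsf{X}$.
\end{proposition}

\begin{proof}
Let $K(X,Y)$ be the kernel of $\Ext^1(X,Y)\to\Ext^1(\F X,\F Y)$. By
adjunction it is also the kernel of the map induced by $\eta_Y$, and
of the map induced by $\varepsilon_X$. If $Y$ is a summand of a module
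$\F W$, then $\eta_Y$ splits and $K(X,Y)=0$. This applies to all simple
$Y$ other than the $x_s$ with $\ell_s=2$. The dual statement holds for $X$.

For $\ell_s=2$ and $Y$ simple, the long exact sequence for
$\varepsilon_{x_s}$ gives
\[
K(x_s,Y)\cong\Hom(\rad R_s,Y)=\Hom(H_s,Y).
\]
Dually, $K(Y,x_s)\cong\Hom(Y,H_s)$. So the top and the socle of $H_s$
consist of modules $x_t$ with $\ell_t=2$, and
$\Hom(H_s,x_t)\cong\Hom(x_s,H_t)$.

From $\rho<2$ one gets $u_{a+1}(\rho)/u_a(\rho)<(a+1)/a$ by induction
along the arm. Hence \eqref{eqheart} gives, for $a=a_s$,
\[
d(H_s)=\Big(\rho\,\frac{u_{a+1}(\rho)}{u_a(\rho)}-2\Big)d(x_s)<\frac2a\,d(x_s).
\]
Thus Lemma~\ref{paths} applies to the modules $H_s$, indexed by the
$x_s$, with weights $a_s$. The component of a vertex with $a_s\geq2$ is
of kind (a), so by $(*)$ it accounts for all paths. Every edge at this
vertex is multiple. Hence the vertex is an end of the diagram and all
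other weights are one. If $a_s=2$, the diagram is a path and
$M=\mathsf{Y}_m$. If $a_s=3$, it has two vertices and $M=\mathsf{X}$.
\end{proof}

\section{Bubbles and Galois conjugation}\label{s5}

This section is devoted to the proof of the following:

\begin{proposition}\label{long}
Assume that all hearts are nonzero, that no path with $\ell_s=2$ has an
arm, and that some $\ell_s$ is at least three. Then there are no arms,
all $\ell_s$ are equal, and all composition factors of hearts have the
form $L_{t,1}$. In particular, $M$ is an inflation.
\end{proposition}

For $\varphi\in\End(\F X)$ define the \emph{bubble}
$\lambda_X(\varphi)=\varepsilon_X\F(\varphi)\eta_X\in\End(X)$.
Identifying the center $Z(A)$ with $\End(\ID)$, we obtain a linear
operator $\D$ on $Z(A)$ by $(\D z)_X=\lambda_X(z_{\F X})$. For simple
$X$ we write $z(X)$ for the scalar by which $z$ acts. It depends only
on the block of $X$.

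\begin{lemma}\label{bubble}
Let $X$ and $Y$ be simple, let $Y$ be a summand of $\F X$, and assume that
$\Hom(\F X,Y)$ and $\Hom(Y,\F X)$ are one dimensional. Let $b(X,Y)$ be
the bubble of the projection onto $Y$. If $X$ is a summand of $\F Y$,
then $b(X,Y)b(Y,X)=1$. Otherwise $b(X,Y)=0$.
\end{lemma}

\begin{proof}
Let $i:Y\to\F X$ and $p:\F X\to Y$ satisfy $pi=1$. The adjoint morphisms
$i':\F Y\to X$ and $p':X\to\F Y$ span the corresponding spaces, and
$b(X,Y)=i'p'$. This is nonzero exactly when $X$ is a summand of $\F Y$.
In that case the projection onto $X$ is $b(X,Y)^{-1}p'i'$, and the
bubble of $p'i'$ is $pi=1$.
\end{proof}

By a \emph{path matrix} we mean a conjugate of the adjacency matrix of
$\mathsf{A}_n$ by a diagonal matrix. It is diagonalizable, its
eigenvalues are the roots of $u_{n+1}$, and its eigenvectors are
nonzero at both ends. By Lemma~\ref{bubble}, evaluation of central
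elements on the chain of $s$ intertwines $\D$ with a path matrix $J_s$
of size $\ell_s-1$. Note that $b(L_{s,\ell_s-1},s)=0$.

\begin{lemma}\label{divisor}
Under the assumptions of Proposition~\ref{long}, some $e\geq3$ divides
all $\ell_s$.
\end{lemma}

\begin{proof}
The \emph{order} of a root $\delta$ of some $u_n$, $n\geq 1$, is the
least such $n$. It divides every $n$ with $u_n(\delta)=0$.
Choose $s_0$ with $\ell_{s_0}\geq3$, taking a path with an arm if there is
one. The matrix $J_{s_0}$ is diagonalizable and does not kill the constant
vector. So, for some $\delta\neq0$, the generalized $\delta$-eigenspace
of $\D$ does not vanish on the chain of $s_0$. Let $e\geq3$ be the order
of $\delta$. Let $U\subset Z(A)$ be the sum of the generalized
eigenspaces of $\D$ for all eigenvalues of order $e$. Then $\D U=U$.

Let $P$ be the set of $s\in S$ such that $U$ does not vanish on the
chain of $s$. For $s\in P$ the image of $U$ contains an eigenvector of
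$J_s$. Hence $e$ divides $\ell_s$, and $U$ does not vanish at
$L_{s,\ell_s-1}$. If there are arms, then $e=3$ and all paths with arms
belong to $P$.

Let $s\in P$ and let $X$ be a composition factor of $R_s$, lying on the
path of $t$. Then $U$ does not vanish at $X$. Suppose that $t\notin P$.
Then $X=t$ and $\F t=R_t$. For $z\in U$, the component $z'$ of $z$ in
the block of $R_t$ is nilpotent. Since $t$ and $L_{s,\ell_s-1}$ are in
the same block and $\F L_{s,\ell_s-1}$ is semisimple, we get
\[
(\D z)(t)=(\D z')(t)=(\D z')(L_{s,\ell_s-1})=0 .
\]
So $U=\D U$ vanishes at $X$, a contradiction. Now $P=S$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{long}]
We have $d(H_s)>0$. By \eqref{eqheart}, this gives $\ell_s<N/2$ for a path
without an arm, and $N>12$ if there is an arm. In particular, $e<N/2$.

Let $g=\gcd(e,N)$. There is $k$, coprime to $2N$, such that
\[
ek\equiv g\pmod N\quad\text{and}\quad k\not\equiv\pm1\pmod N .
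\]
Indeed, if $g<e$, the first condition is solvable and implies the
second. If $g=e$, take a nontrivial element in the kernel of
$(\mathbb{Z}/N)^\times\to(\mathbb{Z}/(N/e))^\times$. It exists as $e\geq3$,
and it is not $-1$ as $N/e\geq3$.

Let $f$ be the conjugate of $d$ corresponding to $x=2\cos(\pi k/N)$.
If $e$ divides $\ell$ and $\ell<N/2$, then
\begin{equation}\label{eqt}
|t_\ell(x)|=2\cos\frac{\pi\ell g}{eN}\geq t_\ell(\rho).
\end{equation}
On the other hand,
\begin{equation}\label{equ}
|u_j(x)|<u_j(\rho)\quad\text{for }2\leq j\leq N/2 .
\end{equation}
To see this, write $|x|=2\cos\theta$ with $\pi/N<\theta\leq\pi/2$. The
function $\sin j\theta/\sin\theta$ decreases strictly on $(0,\pi/j]$.
For $\pi/j<\theta\leq\pi/2$ its absolute value is less than
$1/\sin(\pi/2j)$, which is its value at $\pi/2j\geq\pi/N$.

If there is an arm, then $e=3$ and $|x|=2\cos(\pi/3\pm\phi)$ with
$0<\phi\leq\pi/15$. So $0.61<|x|<1.34$, while $2\cos(\pi/12)<\rho<2$.
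On these intervals we have
\begin{equation}\label{eqarm}
\Big|x-\frac1x\Big|<\sqrt2<\rho-\frac1\rho,\qquad
\Big|x^3-4x+\frac1x\Big|>\frac12>\rho^3-4\rho+\frac1\rho .
\end{equation}
For a path with an arm, the expressions in $x$ are the values of
$f/f(L_{s,1})$ on the arm vertex and on $H_s$, respectively.

Set $r(X)=|f(X)|/d(X)$. By \eqref{equ} and \eqref{eqarm}, on each path
$r$ attains its maximum only at $L_{s,1}$. By \eqref{eqheart},
\eqref{eqt} and \eqref{eqarm}, we have $r(H_s)\geq r(L_{s,1})$, with
strict inequality if the path has an arm. Suppose that $L_{s,1}$
maximizes $r$ among all simple modules. By the triangle inequality,
the path of $s$ has no arm and all composition factors of $H_s$ also
maximize $r$. They thus have the form $L_{t,1}$. By $(*)$, this applies
to all $s$.

It remains to compare the $\ell_s$. The element $u_{\ell_t}(\D)1$
vanishes on the chain of $t$. If $L_{t,1}$ occurs in $H_s$, it therefore
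vanishes at $L_{s,\ell_s-1}$. The last row of $u_n(J_s)$ has exactly one
nonzero entry unless $\ell_s$ divides $n$. Hence $\ell_s$ divides
$\ell_t$. By $(*)$, all $\ell_s$ are equal.
\end{proof}

\section{Deflation}\label{s6}

In this section we finish the proof of Theorem~\ref{main}\eqref{main.1}.
We will use the following remark: if
$\mathrm{K}\cong\ID^{\oplus n}\oplus\mathrm{K}'$ is selfadjoint, then so is
$\mathrm{K}'$, by the Krull--Schmidt theorem for bimodules.

\begin{proposition}\label{two}
Assume that all $\ell_s$ equal two and that there are no arms. Then
$M=\Inf_2(M')$, where $M'$ is the matrix of a pair.
\end{proposition}

\begin{proof}
Set $W_s=\F H_s$, so that $\F^2s\cong s\oplus s\oplus W_s$ by
\eqref{eqsplit}. We have $\Hom(\F^2s,x_t)\cong\Hom(R_s,t)=0$, and
dually. As $\F^2$ is selfadjoint and $d(W_s)=(\rho^2-2)d(s)$,
Lemma~\ref{paths} applies to the $W_s$, with $I=S$ and all weights one.
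If some component is of kind (a), then the corresponding $H_s$ have only
upper factors. By $(*)$ we get $M=\Inf_2(M')$ with $M'$ symmetric, and
we are done. So assume that all components are of kind (b). We call
them \emph{secondary paths}, with \emph{secondary chains} defined as before.

The bubble for $\F^2$ at $s$ is $\lambda_s\circ\lambda_{\F s}$, and the
corresponding operator on $Z(A)$ is $\D^2$. Write $x=x_s$ and identify
$s$ with $\F x$. Since $\varepsilon_x\eta_x=0$, the triangle identities
show that
\[
\pi=\eta_s\circ\F\varepsilon_x+\F\eta_x\circ\varepsilon_s
-(\varepsilon_s\eta_s)\,\F(\eta_x\varepsilon_x)
\]
is a projection of $\F^2s$ onto $s\oplus s$. By naturality and the
triangle identities, $\lambda_{\F s}$ sends each of the first two terms
to $\eta_x\varepsilon_x$ and the last term to zero. Moreover,
$\lambda_s(\eta_x\varepsilon_x)=1$. So the bubble of $\pi$ equals $2$.

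Let $B$ be a block containing a lower simple module and let $z$ be its
central idempotent. If $B$ meets a secondary chain, let $P$ be a
maximal subpath of this chain lying in $B$. Otherwise, let $P$ be any
maximal subpath of a secondary path lying in $B$. In the latter case no
nonsimple indecomposable summand of a module $W_s$ lies in $B$.
In both cases Lemma~\ref{bubble}, applied to $\F^2$, shows that the
values of $\D^2z$ on $P$ form the vector $(2+J)\mathbf{1}$, where $J$ is
a path matrix and $\mathbf{1}$ is the constant vector. As $-2$ is not an
eigenvalue of $J$, the element $\D^2z$ is invertible on $B$.

On the other hand, every element of $\D Z(A)$ vanishes at all $x_t$.
Hence $B$ contains no upper module. So $A\md$ is the direct sum of a
lower and an upper part, $\F$ interchanges them, and $M=\Inf_2(M')$.

The element $w=\D z$ is nilpotent on the upper part. Let $k\geq1$ be
maximal such that $\D(w^k)$ is invertible on $B$. Consider the morphisms
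$\eta$ and $\F(w^k_\F)\eta$ from $\ID$ to $\F^2$, and the morphisms
$\varepsilon$ and $\varepsilon\F(w^k_\F)$ in the opposite direction.
Their compositions form the matrix
\[
\begin{pmatrix}\D1&\D(w^k)\\ \D(w^k)&\D(w^{2k})\end{pmatrix},
\]
which is invertible on $B$. Doing this for all $B$, we get
$\F^2\cong\ID\oplus\ID\oplus\F'$ on the lower part. The functor $\F'$ is
selfadjoint and has matrix $M'$.
\end{proof}

Assume now that there are no arms, all $\ell_s$ equal $\ell$, and all
factors of hearts have the form $L_{t,1}$, so that $M=\Inf_\ell(M')$.
Assume also that $\ell\geq3$ or that $M'$ is bipartite.
We assign a \emph{type} to each simple module.
\begin{itemize}
\item If $M'$ is bipartite, with parts $S_+$ and $S_-$, then $L_{s,j}$ has
type $\ell-j$ for $s\in S_+$ and type $j$ for $s\in S_-$. The types form
a path $0,1,\dots,\ell$.
\item Otherwise $L_{s,j}$ has type $\min(j,\ell-j)$. The types form a path
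$0,1,\dots,m$, where $m=\lfloor\ell/2\rfloor$, with a loop at $m$ if
$\ell$ is odd.
\end{itemize}
The functor $\F$ sends a simple module to a module whose factors have
neighbouring types. A type is \emph{terminal} if it has only one
neighbour, where a loop makes a type its own neighbour.
A module is \emph{pure} if all its factors have the same type, and
\emph{split} if it is a direct sum of pure modules. Split modules are
closed under subquotients, and taking the part $X_j$ of type $j$ is an
exact functor on them.

\begin{lemma}\label{pure}
All modules $\F^kL$, with $L$ simple, are split.
\end{lemma}

\begin{proof}
This is clear for $k\leq1$. Assume it for all exponents up to $k\geq1$. Let
$W=(\F^{k-1}L)_j$ and $X=(\F W)_i$, where $i$ and $j$ are neighbours.
We must show that $\F X$ is split. If $i$ is terminal, then $\F X$ is
pure. Otherwise $\F X$ involves only $j$ and one more type, so it suffices
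to find a pure direct summand containing all factors of type $j$.

Suppose that $j$ is not terminal. The factors of type $j$ in $\F X$ are
then those of $W$. Consider the composition $W\to\F X\to W$ induced by
$\eta$ and $\varepsilon$. It is natural with respect to subquotients of
$W$, and is nonzero on simple ones by Lemma~\ref{bubble}. So it is
invertible, and $W$ is the required summand.

Suppose that $j$ is terminal. Then $X=\F W$, and the factors of type $j$
in $\F X$ are those of $W\oplus W$. We have $W=(\F Y)_j$, where
$Y=(\F^{k-2}L)_i$ if $k\geq2$, and $Y$ is a suitable simple module or
zero if $k=1$. Let $p:Y\to\F W$ and $q:\F W\to Y$ be adjoint to the
projection onto $W$ and to its inclusion. Then $\eta_W$ and $\F p$ give
two maps $W\to\F X$, while $\varepsilon_W$ and $\F q$ give two maps
$\F X\to W$. Their compositions form the matrix
\[
\begin{pmatrix}\varepsilon_W\eta_W&1\\1&\F(qp)|_W\end{pmatrix}.
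\]
By naturality it is enough to prove that this matrix is invertible when
$Y$ is simple and $W\neq0$. If $W$ is lower, then $qp=b(Y,W)=0$.
Otherwise $W=L_{s,\ell/2}$, with neighbours $Y$ and $Y'$, and the
determinant is
\[
\big(b(W,Y)+b(W,Y')\big)b(Y,W)-1=b(W,Y')b(Y,W)\neq0 .
\]
So $W\oplus W$ is the required summand.
\end{proof}

If the pair is minimal, Lemma~\ref{pure} gives $A\md=\bigoplus_j\M_j$,
where $\M_j$ consists of the modules of type $j$. The components
$\F_{ij}:\M_j\to\M_i$ and $\F_{ji}$ of $\F$ are biadjoint. The proof of the
lemma shows that they are equivalences if $i$ and $j$ are neighbours and
neither is terminal.

\begin{proposition}\label{deflate}
In this situation $M'$ is the matrix of a pair.
\end{proposition}

\begin{proof}
We may assume that $(A,\F)$ is minimal. Let
$\G_j=\F_{j,j-1}\cdots\F_{10}$ and let $\G_j^*$ be its biadjoint. If $M'$
is bipartite, set $\F'=\G_\ell\oplus\G_\ell^*$ on $\M_0\oplus\M_\ell$.
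Otherwise define $\F'$ on $\M_0$ as follows. For odd $\ell$ set
$\F'=\G_m^*\F_{mm}\G_m$. For even $\ell$, the composition
$\ID\to\F_{m-1,m}\F_{m,m-1}\to\ID$ is invertible by Lemma~\ref{bubble}.
Write the middle functor as $\ID\oplus\mathrm{K}$ and set
$\F'=\G_{m-1}^*\mathrm{K}\G_{m-1}$.

In all cases $\F'$ is selfadjoint. It first sends $s$ to $R_s$. It then
moves the two outer factors $L_{s,\ell-1}$ down their chain, where they
are killed, and moves each factor $L_{t,1}$ of $H_s$ up to $t$. So
$M_{\F'}=M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main.1}]
Existence is Proposition~\ref{exist}. For the converse, Section~\ref{s4}
and Propositions~\ref{long}, \ref{two} and \ref{deflate} show that either
$M$ is a seed, or $M=\Inf_\ell(M')$ for the matrix $M'$ of some pair.
In the second case $M'$ is irreducible, is smaller than $M$ and has
spectral radius $t_\ell(\rho)<2$. The claim follows by induction.
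\end{proof}

\section{Uniqueness}\label{s7}

The zigzag algebra was defined using a counit, so we first show that
this choice does not matter. Call a pair $(A',\F')$ \emph{bipartite} if
$A'=A'_+\times A'_-$ and $\F'=\G\oplus\G^*$ with
$\G:A'_+\md\to A'_-\md$. The category of graded modules over its zigzag
algebra $\Lambda$ is a sum of two copies of $\Lambda\md$. The inflation
of such a pair therefore has the form
\begin{equation}\label{eqchain}
A'_+\md\rightleftarrows\Lambda\md\rightleftarrows\cdots
\rightleftarrows\Lambda\md\rightleftarrows A'_-\md .
\end{equation}
There are $\ell-1$ copies of $\Lambda\md$, joined by identity functors,
and the outer functors are inductions and restrictions. In particular,
the inflation is again bipartite.

\begin{lemma}\label{counit}
Let $(A',\F')$ be a standard pair whose seed is not a tadpole. Up to an
isomorphism which is the identity on $A'$, its zigzag algebra does not
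depend on the counit.
\end{lemma}

\begin{proof}
We claim that each automorphism of $\G$ is a product of a central unit of
$A'_+$ and a central unit of $A'_-$. For a semisimple pair whose graph is
a tree, one finds these scalars one vertex at a time. The same argument
shows that attaching an arm preserves the property. So it is enough to
check it for a pair of the form \eqref{eqchain}, built from an arbitrary
bipartite pair on $C_+\times C_-$.

Automorphisms of the identity functors are central units of $\Lambda$.
So any choice of a central unit on the first copy of $\Lambda\md$ extends
uniquely along the chain. Automorphisms of restriction to $C_\pm$ are
given by elements $\zeta(1+\xi\omega)$, with $\zeta,\xi\in Z(C_\pm)$ and
$\zeta$ invertible. Since all elements $1+(\xi_++\xi_-)\omega$ are central
in $\Lambda$, we can adjust the first choice so as to match both ends up
to central units of $C_\pm$. This proves the claim.

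A counit consists of morphisms $\G\G^*\to\ID$ and $\G^*\G\to\ID$. Any other
counit is obtained by twisting them by automorphisms $\varphi$ and $\psi$
of $\G$. A common factor of $\varphi$ and $\psi$ is absorbed by an
automorphism of $V$. A central unit of $A'_-$ in $\varphi$, or of $A'_+$ in
$\psi$, is absorbed by rescaling $\omega$. Now apply the claim to
$\varphi\psi^{-1}$.
\end{proof}

\begin{lemma}\label{seeds}
A minimal pair whose matrix is a seed is equivalent to the standard one.
\end{lemma}

\begin{proof}
For a symmetric seed all $\F L$ are semisimple. Hence $A$ is semisimple and
$\F$ is determined by $M$.

For $\mathsf{B}_m$, $\mathsf{Y}_m$ and $\mathsf{X}$ the hearts are
semisimple. By \eqref{eqsplit}, each $\F^kL$ is a direct sum of simple
modules and modules $R_s$. So the lower simple modules form semisimple
blocks, and the $R_s$ are the remaining indecomposable projectives. Their
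Loewy layers are those for the zigzag algebra of $\mathsf{A}_n$. As
$\mathsf{A}_n$ is a tree, rescaling arrows identifies the remaining block
with that algebra. The functor $\F$ is determined by its values on the
lower simple modules and by adjunction.

For $\mathsf{F}_4$, both $\Hom(s,\F R_s)$ and $\Hom(\F R_s,s)$ are isomorphic
to $\End(R_s)$, which has dimension $2=[\F R_s:s]$. Hence
$\F R_s\cong s\oplus s\oplus R'$, where $R'$ has two factors $L_{s,1}$. The
map $R_s\to\F R'$ induced by $\eta$ is injective on the socle, and hence is
an isomorphism. So $A$ is Morita equivalent to
$\Bbbk[y]/(y^2)\times\Bbbk[y]/(y^2)\times\Bbbk\times\Bbbk$, with $\F$
inducing an equivalence between the first two blocks. The other components
of $\F$ are determined as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main.2}]
Minimal pairs exist by Proposition~\ref{exist}. We prove by induction that
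a minimal pair $(A,\F)$ with matrix $M$ is standard. Together with
Lemma~\ref{counit}, this gives uniqueness. By Lemma~\ref{seeds} we may
assume that $M=\Inf_\ell(M')$, where $M'$ is bipartite.

Use the decomposition $A\md=\bigoplus_{j=0}^\ell\M_j$ from
Section~\ref{s6}, and identify $\M_1,\dots,\M_{\ell-1}$ by means of $\F$.
Write $\M_0\oplus\M_\ell=A'\md$, with corresponding central idempotents
$e_\pm$. The functor
\[
\E=\F_{01}\oplus\F_{\ell,\ell-1}:\M_1\to A'\md
\]
is exact and faithful and has a biadjoint $\E^*$. So $\M_1=\Lambda\md$ for
an algebra $\Lambda\supset A'$, with $\E$ and $\E^*$ given by restriction
and induction. Biadjointness provides a bimodule map $\tr:\Lambda\to A'$
for which the form $\tr(zz')$ is nondegenerate. The bimodule
$V=e_+\Lambda e_-\oplus e_-\Lambda e_+$ represents the functor $\F'$ of
Proposition~\ref{deflate}. We have to show that $\Lambda$ is a zigzag algebra.

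For a $\Lambda$-module $Y$ consider the adjunction morphisms
\[
Y\overset{\iota}{\hookrightarrow}\Lambda\otimes_{A'}Y
\overset{\mu}{\twoheadrightarrow}Y .
\]
Their composition is the action of a central element $c\in\Lambda$. It
kills all simple modules, since $\Lambda\otimes_{A'}L$ corresponds to one
of the modules $R_s$.

Suppose that $Y=e_+Y$ and $cY=0$, and set $Y'=\ker\mu/\operatorname{im}\iota$.
The module $e_+\Lambda\otimes_{A'}Y$ has twice the length of $Y$. Hence
$e_+\ker\mu=\operatorname{im}\iota$, so $Y'=e_-Y'$ and $\E Y'\cong\F'\E Y$.
For $y\in Y$ the element $c\otimes y$ lies in $e_+\ker\mu$. Therefore $c$
maps all of $\Lambda\otimes_{A'}Y$ into $\operatorname{im}\iota$, and $cY'=0$.
As $\E\iota$ and $\E\mu$ split, we also have
\begin{equation}\label{eqE}
\E\E^*\E Y\cong\E Y\oplus\E Y\oplus\E Y'.
\end{equation}
The same holds with the signs interchanged.

Let $\mathcal{C}\subset A'\md$ be closed under subquotients and direct
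sums, contain all simple modules and be stable under $\E\E^*$. Then
$\mathcal{C}$, together with the objects of $\M_1,\dots,\M_{\ell-1}$ which $\E$
sends to $\mathcal{C}$, gives an $\F$-stable subcategory. By minimality,
$\mathcal{C}=A'\md$.

If $V=0$, then \eqref{eqE} allows us to take for $\mathcal{C}$ the semisimple
modules. So we may take $A'=\Bbbk$, and $\Lambda=\Bbbk[\omega]/(\omega^2)$,
as required.

Let $V\neq0$. For simple $L$, the submodule of $\Lambda\otimes_{A'}L$
generated by $V\otimes_{A'}L$ contains the socle, and hence is the radical.
By Nakayama's lemma, $\Lambda=A'+(V)$, where $(V)=V+V^2$ is the ideal
generated by $V$. So $\Lambda/(V,c)$ is a quotient of $A'$. By
\eqref{eqE}, we can take its module category as $\mathcal{C}$. Hence
$A'\cap(V,c)=0$, which gives
\[
\Lambda=A'\oplus V\oplus V^2\quad\text{and}\quad c\in(V).
\]
Now take $Y=A'e_\pm$, with $(V)$ acting by zero. We get
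$V^2e_\pm\subset\operatorname{im}\iota$, and $V$ kills $\operatorname{im}\iota$.
So $V^3=0$. Nondegeneracy of the form then shows that $\tr$ is injective
on $V^2$. As $\dim V^2=\dim A'$, it is an isomorphism $V^2\cong A'$. Thus
$\Lambda$ is the zigzag algebra of $(A',\F')$ for the counit
$v\otimes w\mapsto\tr(vw)$, and $(A,\F)$ has the form \eqref{eqchain}.

Finally, we now have $\E\E^*\cong\ID\oplus\F'\oplus\ID$. So we may take for
$\mathcal{C}$ the subquotients of sums of the modules $(\F')^kL$. Hence
$(A',\F')$ is minimal, and therefore standard by the inductive assumption.
\end{proof}

The restriction on the seed cannot be removed.

\begin{example}\rm
The standard pair for $\Inf_3(\mathsf{T}_1)$ has two blocks, $\Bbbk$ and
the zigzag algebra of $\mathsf{A}_2$, with arrows $a$ and $b$. The component
$\mathrm{K}$ of $\F$ from the second block to itself is the twist by
$a\leftrightarrow b$. Replace it by the twist by $a\mapsto b$, $b\mapsto-a$,
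whose square is inner. We get another minimal pair with the same matrix.
For an isomorphism $\alpha:\mathrm{K}^2\to\ID$, the morphisms
$\mathrm{K}\alpha$ and $\alpha_\mathrm{K}$ differ by a central unit. Its scalar
part does not depend on $\alpha$. It equals $1$ for the first pair and $-1$
for the second, so the pairs are not equivalent.
\end{example}

\section{Irreducible polynomial relations}\label{s8}

By \cite[Theorem~7]{AM}, no nonzero algebra has a selfadjoint functor with
$\F^2\cong\ID\oplus\ID$. On the Grothendieck group, however, the relation
$x^2=2$ has the solution $\Inf_2(\mathsf{A}_1)$. Theorem~\ref{main} decides
the question on the Grothendieck group for all small irreducible relations.

\begin{corollary}\label{rings}
Let $f\in\mathbb{Z}[x]$ be monic and irreducible, with all complex roots of
absolute value less than two. Then the following conditions are equivalent:
\begin{enumerate}[(a)]
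\item There is a pair $(A,\F)$ such that $f(M_\F)=0$.
\item The polynomial $f$ is the minimal polynomial of $2\cos(\pi/N)$, where
either $N\geq2$ has at most one odd prime divisor, or the prime divisors of
$N$ are exactly $2$, $3$ and $5$.
\end{enumerate}
In particular, if (b) fails and $g-h=f$, then $g(\F)\cong h(\F)$ has no
selfadjoint solution over any nonzero algebra.
\end{corollary}

\begin{proof}
Assume (a). Passing to a minimal nonzero invariant Serre subcategory, we may
assume that $M=M_\F$ is irreducible. Write $M$ as in Theorem~\ref{main},
with $\rho(M_0)=2\cos(\pi/N_0)$ and $n=\ell_1\cdots\ell_r$. Then $N=nN_0$, and
the eigenvalues of $M$ are the numbers $x$ for which $t_n(x)$ is an
eigenvalue of $M_0$.

The conjugates of $2\cos(\pi/N)$ are the numbers $2\cos(\pi k/N)$ with $k$
coprime to $2N$. It follows that all eigenvalues of $M$ are conjugate if and
only if the same is true for $M_0$ and every prime divisor of $n$ divides
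$2N_0$.

The seeds $\mathsf{A}_m$, $\mathsf{B}_m$, $\mathsf{D}_m$ and $\mathsf{T}_m$ have
the eigenvalues $2\cos(\pi k/N_0)$ for all odd $k<N_0$. So, for them, $N_0$
must be a power of two or an odd prime. The seed $\mathsf{Y}_m$ is bipartite
of odd size, so it has the eigenvalue zero and is excluded. The other seeds
have $N_0\in\{12,18,30\}$. This gives (b).

Conversely, assume (b). Take $M_0=\mathsf{A}_1$ if $N$ is a power of two,
$M_0=\mathsf{T}_{(q-1)/2}$ if $q$ is the only odd prime divisor of $N$, and
$M_0=\mathsf{E}_8$ otherwise. Let $M=\Inf_{N/N_0}(M_0)$, or $M=M_0$ if $N=N_0$.
Then $M$ is the matrix of a pair and all its eigenvalues are roots of $f$.
It is diagonalizable by Lemma~\ref{jones}, so $f(M)=0$.
\end{proof}

For example, $\mathbb{Z}[2\cos(\pi/N)]$ can be categorified in this way for
$N=9$, $14$, $30$ and $60$, but not for $N=15$, $21$ or $42$.

Two cases of Problem~\ref{prob1} remain. One is the classification, up to
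equivalence, of minimal pairs whose seed is a tadpole. The other is positive
characteristic. Proposition~\ref{exist} holds there without change, but our
proof that the list is complete uses characteristic zero through the
eigenvalues of path matrices.

\end{document}
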